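\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\wm}{\widehat{m}}

\begin{document}
\title{Graph cocycles and Batalin--Vilkovisky geometry}
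\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barannikov identified the algebras over the Feynman transform of a twisted modular operad with the solutions of the quantum master equation. I add a third term to this correspondence, namely cocycles on the graph complex. A cocycle is the partition function of a finite-dimensional solution if and only if, for a single $n$, its values on pairs of graphs glued along $2n$ legs form a matrix of rank less than $(2n-1)!!$. The space, the inner product, the differential and the solution are then recovered from the cocycle, uniquely in reduced form. One has to allow a differential with nonzero square, but this is no longer necessary after passing to cohomology. As an application I characterize the homology classes of compactified moduli spaces of curves which come from solutions of the master equation.
\end{abstract}
\maketitle

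\section{Introduction.}

The Feynman transform $\cF\cP$ of a twisted modular operad $\cP$ was defined in \cite{GK}. Its part without legs is a graph complex, and an algebra over $\cF\cP$ gives a cocycle on this complex by the Feynman rules, as in \cite{K}. Barannikov \cite[Theorem 1]{B1} proved that the $\cF\cP$-algebra structures on a complex $V$ with an inner product are the solutions of a quantum master equation. His theorem has been extended to other kinds of operads in \cite{KWZ} and developed into a deformation theory in \cite{DSVV}. Minimal models were constructed in \cite{CL}, and the classes of the cocycles were studied in \cite{HL}, \cite{H}. In these works $V$ is given in advance, and one goes from solutions to cocycles.

In this paper I go in the opposite direction, for an arbitrary $\cP$. Gluing two graphs along $n$ legs and applying a cocycle $\varphi$ defines a bilinear form, whose rank I denote by $r_n(\varphi)$. Theorem \ref{main} in Section \ref{secmain} puts three sets in one-to-one correspondence: the reduced finite-dimensional $\cF\cP$-algebras, the reduced solutions of the master equation, and the cocycles with $r_{2n}(\varphi)<(2n-1)!!$ for at least one $n$. Here $V$ is allowed to vary, and every solution has the same cocycle as exactly one reduced solution, up to isomorphism. The differential of $V$ is replaced by an odd operator $D$ which need not square to zero. Such operators were used in \cite{B2} to produce examples, and it turns out that the converse is false without them.

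As an application I determine, in terms of graphs alone, which cohomology classes are characteristic classes of solutions with $D^2=0$; see Theorem \ref{classes} in Section \ref{secclasses}. For the operad $\bS[t]$ of \cite{B1} this is a criterion for homology classes of compactified moduli spaces of curves. I do not compute the resulting set of classes explicitly.

The closest earlier results concern tensors without a differential. Meir \cite{M} attached tensor categories to systems of scalar invariants. Whistler \cite{Wh}, following Schrijver \cite{S}, proved that a graph parameter whose ranks are exponentially bounded for all $n$ is a partition function on a super vector space with an even form, and found the least dimension of such a space. Sections \ref{secgraphs} and \ref{secss} follow their method: divide by negligible morphisms and apply Deligne's theorem. Using \cite{C}, I replace the growth hypothesis by one inequality, which is sharp for even forms, and I treat odd forms as well. This method produces tensors, but it gives neither a differential nor a master equation. The main new steps are the construction of $D$ in Section \ref{secdiff} and the removal of $D^2$ in Section \ref{secclasses}.

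The paper is arranged as follows. Sections 2 and 3 contain the definitions, Sections 4--6 prove the correspondence, and Section 7 treats cohomology classes. Section 8 shows that the hypotheses are needed, and Section 9 specializes to moduli spaces.

Notations: the field $k$ is algebraically closed of characteristic zero. Vector spaces and operads are $\mathbb{Z}/2$-graded, with the Koszul sign rule, and $\mathbb{Z}$-graded objects are regarded as such. In particular the spaces that I reconstruct are only $\mathbb{Z}/2$-graded. The parity of $x$ is $\bar x$, $\dim$ is the total dimension, and $\sVec$ is the category of finite-dimensional super vector spaces. For a partition $\lambda$ of $n$, I write $e_\lambda\in k[\bS_n]$ for the central idempotent and $S_\lambda$ for the Schur functor.

\section{Solutions of the master equation.}

Fix $l\in\{0,1\}$ and a twisted modular $\mathcal{K}^{1-l}$-operad $\cP$ with finite-dimensional components $\cP((n,b))$, in the notation of \cite{GK}, \cite{B1}. Its Feynman transform $\cF=\cF\cP$ is a twisted modular $\mathcal{K}^{l}$-operad, so that composition along an edge has parity $l$. It is freely generated by the spaces $\cP((n,b))^{dual}$, $2b-2+n>0$. On generators its differential is
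\[
d_\cF=d_\cP+\partial_\mu ,
\]
where $d_\cP$ is dual to the differential of $\cP$ and $\partial_\mu$ is a sum over graphs with one edge. The graph complex is $\cF_0=\bigoplus_b\cF((0,b))$.

Let $V\in\sVec$ have a nondegenerate symmetric form $B$ of parity $l$. Antisymmetric forms reduce to this case by a parity shift \cite[\S3.3]{B1}. The powers $V^{\otimes n}$, with contraction by $B$, form the operad $\cE[V]$. Let $D$ be an odd operator on $V$ which preserves $B$:
\[
B(Du,w)+(-1)^{\bar u}B(u,Dw)=0 .
\]
It acts on $V^{\otimes n}$ by the Leibniz rule and is a derivation of $\cE[V]$. I do not assume that $D^2=0$.

A collection of even tensors $m_{n,b}\in(V^{\otimes n}\otimes\cP((n,b)))^{\bS_n}$ is the same as a morphism $\wm:\cF\to\cE[V]$ of operads without differentials. Put $m=\sum z^b m_{n,b}$. The quantum master equation of \cite[\S5]{B1} is
\begin{equation}\label{qme}
dm+z\Delta m+\tfrac12\{m,m\}=0,
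\end{equation}
where $d$ is formed from $D$ and the differential of $\cP$. By the computation of \cite[\S4]{B1}, which does not involve $D^2$, it says that
\begin{equation}\label{chain}
D\,\wm(x)=\wm(d_\cF x)
\end{equation}
for every generator $x$. Only this form of the equation is used below.

\begin{definition}
A \emph{solution} is a quadruple $(V,B,D,m)$ satisfying (\ref{qme}). It is \emph{ordinary} if $D^2=0$. An isomorphism of solutions is an even isometry respecting $D$ and $m$.
\end{definition}

Both sides of (\ref{chain}) are derivations along $\wm$, so it holds for all $x\in\cF$. Hence $D^2\wm=\wm\, d_\cF^2=0$, and $\wm$ takes values in
\[
\cQ[V]((n,b))=\{y\in V^{\otimes n}: D^2y=0\}.
\]
This is a twisted modular operad with differential $D$, and it equals $\cE[V]$ when $D^2=0$. I call a morphism $\cF\to\cQ[V]$ an \emph{$\cF\cP$-algebra structure} on $(V,B,D)$. Barannikov's theorem (see also \cite[\S5.2]{B1}, \cite[Theorem 7.2]{KWZ}) thus takes the following form.

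\begin{proposition}\label{bar}
The $\cF\cP$-algebra structures on $(V,B,D)$ are in bijection with the solutions of (\ref{qme}).
\end{proposition}

\section{The category of graphs.}\label{secgraphs}

\subsection{Graphs as morphisms.}
I use monoidal supercategories \cite{BE}: morphisms form super vector spaces, and the interchange law carries the Koszul sign. Let $\cG$ be the symmetric monoidal supercategory freely generated by
\begin{itemize}
\item an object $v$;
\item a symmetric pairing $\cap:v^{\otimes2}\to\one$ of parity $l$, with its inverse copairing $\cup$;
\item even equivariant maps $\cP((n,b))^{dual}\to\Hom(\one,v^{\otimes n})$.
\end{itemize}

Concretely, $\Hom(v^{\otimes n},v^{\otimes n'})$ is spanned by decorated graphs with $n+n'$ legs, as in $\cF$. The graphs may now be disconnected or empty, and may have components without vertices, which are bare edges and circles. For $l=1$ the circle equals its own negative and vanishes. Composition is gluing, and $\cF((n,b))\subset\Hom(\one,v^{\otimes n})$. The ring $R=\End(\one)$ is the free supercommutative algebra on $\cF_0$, with the circle as one more generator if $l=0$. Closing up the legs of an endomorphism $f$ gives its trace $\tr f\in R$.

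The differential $d_\cF$ extends to an odd derivation $\partial$ of composition and tensor product, which kills $\cap$, $\cup$ and the permutations. It satisfies $\partial^2=0$ and commutes with $\tr$.

The data $(V,B,m)$ define a symmetric monoidal superfunctor $Z:\cG\to\sVec$ with $Z(v)=V$, extending $\wm$. The quadruple $(V,B,D,m)$ is a solution exactly when
\begin{equation}\label{ZD}
Z(\partial f)=D\,Z(f)-(-1)^{\bar f}Z(f)\,D
\end{equation}
for all morphisms $f$. Indeed, both sides are derivations in $f$. For $f=\cap$ or $\cup$ the equation says that $D$ preserves $B$, and for the other generators it is (\ref{chain}).

\subsection{Cocycles and their ranks.}
A \emph{cocycle} is an even algebra homomorphism $\varphi:R\to k$ with $\varphi\partial=0$. Equivalently, it is an even cocycle on $\cF_0$ together with a number $\delta$, the value on the circle, where $\delta=0$ if $l=1$. By (\ref{ZD}) every solution gives a cocycle $\varphi=Z|_R$, its \emph{partition function}. In this case $\delta$ is the superdimension of $V$.

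Let $r_n(\varphi)$ be the rank, possibly infinite, of the pairing
\[
\Hom(v^{\otimes n},\one)\times\Hom(\one,v^{\otimes n})\to k,\qquad (g,f)\mapsto\varphi(gf).
\]

\begin{definition}
A cocycle $\varphi$ is \emph{of finite type} if $r_{2n}(\varphi)<(2n-1)!!$ for at least one $n\ge1$.
\end{definition}

A morphism $f:X\to Y$ is \emph{negligible} if $\varphi(\tr(gf))=0$ for all $g:Y\to X$. Negligible morphisms form a tensor ideal $\cN$. In the quotient $\cG_\varphi=\cG/\cN$ one has $\End(\one)=k$ and $\dim\Hom(v^{\otimes n},v^{\otimes n'})=r_{n+n'}(\varphi)$, and the trace pairing is nondegenerate. The identity
\[
0=\varphi(\partial\tr(gf))=\varphi(\tr((\partial g)f))\pm\varphi(\tr(g\,\partial f))
\]
shows that $\partial\cN\subset\cN$. So $\partial$ descends to $\cG_\varphi$.

If $\varphi$ is the partition function of a solution, then $\varphi(\tr(gf))=\str(Z(g)Z(f))$. Therefore
\begin{equation}\label{easy}
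\ker Z\subset\cN,\qquad r_n(\varphi)\le(\dim V)^n ,
\end{equation}
and $\varphi$ is of finite type.

\subsection{Reduced solutions.}
\begin{definition}
A solution, or the corresponding algebra, is \emph{reduced} if
\begin{enumerate}
\item[(i)] for every $n$ the form on $V^{\otimes n}$ induced by $B$ is nondegenerate on the span $Z(\Hom(\one,v^{\otimes n}))$ of the tensors given by graphs;
\item[(ii)] $D$ lies in $Z(\End(v))$.
\end{enumerate}
\end{definition}

By duality, (i) is equivalent to $\ker Z=\cN$.

\section{Semisimplicity.}\label{secss}

Let $\varphi$ be a cocycle of finite type. Adjoin to $\cG_\varphi$ parity shifts, finite direct sums and images of even idempotents, and keep only the even morphisms. The result is a rigid symmetric monoidal $k$-linear category $\cC$, with $\End(\one)=k$ and nondegenerate trace pairing. The shift $\Pi$ of $\one$ is an invertible object of categorical dimension $-1$. Odd morphisms $X\to Y$ of $\cG_\varphi$ are the morphisms $X\to\Pi\otimes Y$ of $\cC$.

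\begin{lemma}\label{schur}
Some $e_\lambda\in\End(v^{\otimes|\lambda|})$ is negligible, that is, $S_\lambda(v)=0$ in $\cC$.
\end{lemma}

\begin{proof}
The graphs without vertices, with the circle set equal to $\delta$, form the Brauer category if $l=0$ and the periplectic Brauer category if $l=1$. There the $(2n-1)!!$ perfect matchings are a basis of $\Hom(\one,v^{\otimes2n})$. For some $n$ they become linearly dependent in $\cG_\varphi$. So the kernel of the functor from this category to $\cG_\varphi$ is a nonzero proper tensor ideal.

By Coulembier's classification \cite[\S7]{C}, every such ideal is the kernel of the functor to $\sVec$ defined by some $W\in\sVec$ with a nondegenerate form of parity $l$. Choose $\lambda$ with $S_\lambda(W)=0$.
\end{proof}

\emph{From here on, the construction uses only the conclusion of Lemma \ref{schur}.} The class of objects killed by some Schur functor contains $v$ and $\Pi$, and is closed under sums, tensor products and summands \cite[\S1]{D}. So it contains every object of $\cC$.

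Let $X\in\cC$ and $S_\lambda(X)=0$, with $|\lambda|=n$. Suppose that $f_1,\dots,f_N:\one\to X$ are linearly independent. By nondegeneracy there are $g_j:X\to\one$ such that $(g_jf_i)$ is the identity matrix. Then $\one^{\oplus N}$ is a summand of $X$, so $N$ is less than the number of rows of $\lambda$. By duality all morphism spaces of $\cC$ are finite-dimensional.

Next, nilpotent endomorphisms of $X$ have trace zero; the argument is essentially that of \cite{S}. Otherwise a suitable power $a$ of a nilpotent endomorphism has $\tr a\neq0$ and $\tr a^j=0$ for all $j\ge2$. The trace of $\sigma a^{\otimes n}$ is the product of the $\tr a^j$ over the cycle lengths $j$ of $\sigma\in\bS_n$, so it vanishes for $\sigma\ne1$. The coefficient $c$ of the identity in $e_\lambda$ is nonzero, and we get the contradiction
\[
0=\tr(e_\lambda a^{\otimes n})=c\,(\tr a)^n .
\]

It follows that the Jacobson radical of $\End(X)$ is orthogonal to $\End(X)$ for the trace pairing, hence is zero. So an indecomposable object has endomorphism ring $k$. For nonisomorphic indecomposables $X,Y$, semisimplicity of $\End(X\oplus Y)$ gives $\Hom(X,Y)=0$. Thus $\cC$ is semisimple abelian.

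Deligne's theorem \cite[Th\'eor\`eme 0.6]{D} applies to any finitely $\otimes$-generated rigid abelian symmetric $k$-linear category with $\End(\one)=k$ in which each object is killed by a Schur functor. It says that such a category is equivalent to $\Rep(G,\varepsilon)$. Here $G$ is an affine algebraic supergroup, $\varepsilon\in G(k)$ has square $1$ and induces the parity automorphism of $G$, and the objects are the finite-dimensional representations on which $\varepsilon$ acts as the parity operator. The isomorphisms between two fibre functors to $\sVec$ form a $G$-torsor \cite[\S3]{D}. This torsor is nonempty and of finite type, so it has a $k$-point.

The forgetful functor $\omega$ sends $\Pi$ to an odd line. Identify this line with $k^{0|1}$, compatibly with $\Pi\otimes\Pi\simeq\one$. Then $\omega$ extends to odd morphisms. The outcome is the following.

\begin{proposition}\label{fibre}
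The category $\cC$ is semisimple and is equivalent to some $\Rep(G,\varepsilon)$. Its fibre functor is unique up to isomorphism, and gives a faithful symmetric monoidal superfunctor $\omega:\cG_\varphi\to\sVec$.
\end{proposition}

\section{The differential.}\label{secdiff}

The functor $\omega$ supplies $V$, $B$ and $m$. It remains to realize $\partial$ by an operator on $V$. I first show that the parity of morphisms in $\cG_\varphi$ is detected by a linear combination of graphs, and then differentiate this combination.

\begin{lemma}\label{theta}
There is an even $\Theta\in\End_{\cG_\varphi}(v)$ with $\Theta^2=1$ such that, writing $\Theta_n=\Theta^{\otimes n}$,
\begin{equation}\label{par}
\Theta_{n'}f=(-1)^{\bar f}f\,\Theta_n
\end{equation}
for every homogeneous $f:v^{\otimes n}\to v^{\otimes n'}$ in $\cG_\varphi$.
\end{lemma}

\begin{proof}
Any finite-dimensional representation of $G$ is the sum of an object of $\Rep(G,\varepsilon)$ and the parity shift of another. So all these representations are semisimple. Supergroups with this property are classified (\cite{DH}, \cite[Theorem 6]{We}; see also \cite{Sh}). The identity component is
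\[
G^0=H\times SOSp(1|2s_1)\times\dots\times SOSp(1|2s_j),
\]
where $H$ is an ordinary reductive group. The underlying algebraic group of $SOSp(1|2s)$ is $Sp(2s)$, and the odd part of its Lie superalgebra is the standard representation.

Let $\theta\in G^0(k)$ have components $1\in H$ and $-1\in Sp(2s_i)$ for all $i$. Then $\theta^2=1$, and $\theta$ acts on $\Lie G$ as the parity operator. Conjugation by $G(k)$ permutes the orthosymplectic factors, because they correspond to the simple ideals of $\Lie G$ with nonzero odd part. Hence $\theta$ is central in $G(k)$.

The element $\varepsilon$ is also central in $G(k)$ and acts on $\Lie G$ as the parity operator. So $\varepsilon\theta$ commutes with $G(k)$ and with $\Lie G$, and therefore acts on each representation by a $G$-endomorphism. It thus defines a tensor automorphism of the identity functor of $\cC$, of square $1$.

On the odd line $\omega(\Pi)$ the element $\varepsilon$ acts by $-1$. The element $\theta$ acts on it trivially, since symplectic groups have no nontrivial characters. So our automorphism is $-1$ on $\Pi$. Let $\Theta$ be its value on $v$. Then (\ref{par}) is naturality with respect to $f$, viewed as a morphism to $v^{\otimes n'}$ if $f$ is even and to $\Pi\otimes v^{\otimes n'}$ if $f$ is odd.
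\end{proof}

Apply $\partial$ to (\ref{par}):
\[
(\partial\Theta_{n'})f+\Theta_{n'}\partial f=(-1)^{\bar f}(\partial f)\Theta_n+f\,\partial\Theta_n .
\]
The morphism $\partial f$ has parity $\bar f+1$, so by (\ref{par}) the first term on the right equals $-\Theta_{n'}\partial f$. Multiplying on the left by $\Theta_{n'}$ and using (\ref{par}) once more gives
\[
2\,\partial f=(-1)^{\bar f}f\,\Theta_n\partial\Theta_n-\Theta_{n'}(\partial\Theta_{n'})f .
\]
Put
\begin{equation}\label{defD}
\sD=-\tfrac12\,\Theta\,\partial\Theta,\qquad \sD_n=\sum_{i=1}^n 1^{\otimes(i-1)}\otimes\sD\otimes1^{\otimes(n-i)} .
\end{equation}
The Leibniz rule and $\Theta^2=1$ give $\Theta_n\partial\Theta_n=-2\sD_n$. Hence
\begin{equation}\label{inner}
\partial f=\sD_{n'}f-(-1)^{\bar f}f\,\sD_n\qquad\text{for all }f:v^{\otimes n}\to v^{\otimes n'} .
\end{equation}

Suppose that an odd $\sD'\in\End(v)$ also satisfies (\ref{inner}). Taking $f=\Theta$ and using (\ref{par}) for $\sD'$, we get $\partial\Theta=-2\Theta\sD'$. So $\sD'=\sD$.

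Finally, applying (\ref{inner}) twice to $f\in\End(v)$ gives $0=\partial^2f=\sD^2f-f\sD^2$. Thus $\sD^2$ is central in $\End_\cC(v)$, which is a product of matrix algebras. This establishes the key step.

\begin{proposition}\label{diff}
There is exactly one odd $\sD\in\End_{\cG_\varphi}(v)$ satisfying (\ref{inner}). It is given by (\ref{defD}), and $\sD^2$ is annihilated by a polynomial with simple roots.
\end{proposition}

\section{Algebras, solutions and cocycles.}\label{secmain}

Let $e_{p|q}$ be the idempotent $e_\lambda$ for the rectangle $\lambda$ with $p+1$ rows of length $q+1$. By the hook theorem \cite{BR}, it acts by zero on the tensor power of $k^{p'|q'}$ exactly when $p'\le p$ and $q'\le q$.

\begin{theorem}\label{main}
For any twisted modular $\mathcal{K}^{1-l}$-operad $\cP$ with finite-dimensional components, the following sets are in one-to-one correspondence:
\begin{enumerate}
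\item[(a)] isomorphism classes of reduced finite-dimensional $\cF\cP$-algebras;
\item[(b)] isomorphism classes of reduced solutions of the master equation (\ref{qme});
\item[(c)] cocycles $\varphi$ with $r_{2n}(\varphi)<(2n-1)!!$ for at least one $n$.
\end{enumerate}
The map from (b) to (c) is the partition function. The partition function of every solution lies in (c), and so does every cocycle for which some $e_\lambda$ is negligible. The reduced solution $(V,B,D,m)$ attached to $\varphi$ has the following properties.
\begin{enumerate}
\item The operator $D^2$ is diagonalizable. If $\cP$ is $\mathbb{Z}$-graded and $\varphi$ has degree zero, then $D^2=0$.
\item The even and odd dimensions of $V$ are at most $p$ and $q$ if and only if $e_{p|q}$ is negligible. In particular both are minimal among all solutions with partition function $\varphi$.
\item $\dim V=\lim_{n\to\infty}r_{2n}(\varphi)^{1/2n}$.
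\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{bar} identifies (a) with (b), and (\ref{easy}) shows that partition functions lie in (c).

\emph{Existence.} Let $\varphi$ be a cocycle for which some $e_\lambda$ is negligible. By Lemma \ref{schur} this includes all of (c). Let $Z$ be the composition of $\cG\to\cG_\varphi$ with $\omega$. Put
\[
V=Z(v),\qquad B=Z(\cap),\qquad D=\omega(\sD),
\]
and let $m$ be given by the images of the generators of $\cF$. The form $B$ is nondegenerate, with inverse $Z(\cup)$. Applying $\omega$ to (\ref{inner}) gives (\ref{ZD}), so we have a solution. Its partition function is $\varphi$, which therefore lies in (c). It is reduced, because $\omega$ is faithful and $D\in Z(\End(v))$.

\emph{Uniqueness.} Let $(V',B',D',m')$ be a reduced solution with partition function $\varphi$. By (i) its functor $Z'$ factors through a faithful functor on $\cG_\varphi$. This extends to a symmetric monoidal functor $\cC\to\sVec$, which is exact because $\cC$ is semisimple. By Proposition \ref{fibre} there is a tensor isomorphism $\eta:\omega\to Z'$.

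On $\Pi$ the isomorphism $\eta$ is $\pm1$. After composing with the parity operator if necessary, it is $+1$, and then $\eta$ is natural for odd morphisms too. So $\eta_v:V\to V'$ is an isometry taking $m$ to $m'$. By (ii), $D'=Z'(\sD')$ for an odd $\sD'\in\End_{\cG_\varphi}(v)$. By (\ref{ZD}) and faithfulness, $\sD'$ satisfies (\ref{inner}). Hence $\sD'=\sD$, and $\eta_v$ takes $D$ to $D'$.

\emph{Property (1).} The first claim is part of Proposition \ref{diff}. In the $\mathbb{Z}$-graded case $\cG$ is graded, with $\cap$ and $\cup$ in opposite degrees, and $\cN$ is a homogeneous ideal. The component of $\sD$ of the same degree as $\partial$ also satisfies (\ref{inner}), so it equals $\sD$. Then $\sD^2$ is an element of nonzero degree in a finite-dimensional graded algebra. It is nilpotent and diagonalizable, hence zero.

\emph{Property (2).} Since $\ker Z=\cN$, the element $e_{p|q}$ is negligible exactly when it acts by zero on the tensor power of $V$. Now apply the hook theorem. If any solution on $k^{p|q}$ has partition function $\varphi$, then $e_{p|q}$ is negligible by (\ref{easy}).

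\emph{Property (3).} Here I argue as for the corresponding statement of \cite{Wh}. Let $f_\lambda$ be the dimension of the irreducible $\bS_n$-module of type $\lambda$, and let $\lambda$ run over the partitions of $n$ with $S_\lambda V\ne0$. The image of $k[\bS_n]$ in $\End(V^{\otimes n})$ has dimension $\sum f_\lambda^2\le r_{2n}(\varphi)$. Its commutant $\mathrm{Sym}^n\End(V)$ has dimension $\sum(\dim S_\lambda V)^2$. By the Cauchy--Schwarz inequality,
\[
(\dim V)^{2n}=\Bigl(\sum f_\lambda\dim S_\lambda V\Bigr)^2\le r_{2n}(\varphi)\,\dim\mathrm{Sym}^n\End(V).
\]
The last factor grows at most polynomially in $n$. Together with (\ref{easy}) this gives the limit.
\end{proof}

The theorem also describes the moduli of solutions. Let $A_{p|q}$ be the quotient of $R$ by the ideal generated by the odd elements, by $\partial R$, and by all traces $\tr(f e_{p|q})$. Its $k$-points are the cocycles for which $e_{p|q}$ is negligible.

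\begin{corollary}\label{moduli}
The isomorphism classes of reduced solutions with even and odd dimensions at most $p$ and $q$ are the $k$-points of the affine scheme $\operatorname{Spec}A_{p|q}$.
\end{corollary}

\section{Characteristic classes.}\label{secclasses}

The \emph{characteristic class} of a solution is the cohomology class of the restriction of its partition function to $\cF_0$. I show that passing to this class removes the need for $D^2\neq0$. The argument is a homotopy transfer, related to those of \cite{CL} and \cite{B2}, and it needs no summation over graphs.

Let $(V,B,D,m)$ be a solution with $D^2$ diagonalizable. Then
\[
V=V'\oplus V'',\qquad V'=\ker D^2,\quad V''=\operatorname{im}D^2 .
\]
This decomposition is stable under $D$. It is orthogonal, because $D^2$ preserves $B$. Write $B=B'+B''$ accordingly.

On $V''$ the operator $\kappa=\frac12D^{-1}$ commutes with $D^2$ and satisfies $D\kappa+\kappa D=1$. Consider the complex of $D^2$-invariant symmetric forms on $V''$, with differential $D$. On it the anticommutator of the actions of $D$ and $\kappa$ is $-2$, so the complex is acyclic. Hence $B''=D\beta$ for a $D^2$-invariant symmetric form $\beta$ of parity $l+1$. Extend $\beta$ by zero to $V$.

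Let $\Omega=k[t,dt]$ be the polynomial de Rham algebra, and put
\[
B_\Omega=B'+(d_\Omega+D)(t\beta)=B'+tB''+dt\,\beta .
\]
This $\Omega$-valued form is symmetric, closed, $D^2$-invariant and of parity $l$. So $\Omega$-linear contraction with $B_\Omega$ makes the complexes
\[
\cQ_\Omega((n,b))=\Omega\otimes\cQ[V]((n,b))
\]
into a twisted modular operad with differential $d_\Omega+D$. There are two morphisms of operads with differentials,
\[
\ev_1:\cQ_\Omega\to\cQ[V],\qquad \ev_0:\cQ_\Omega\to\cE[V'] .
\]
The first is evaluation at $t=1$, $dt=0$. The second is evaluation at $t=0$, $dt=0$, followed by the projection $V^{\otimes n}\to V'^{\otimes n}$. Integration from $1$ to $t$ is an $\bS_n$-equivariant contraction of $\ker\ev_1$.

I now lift $\wm$ through $\ev_1$ to a morphism $\widetilde m:\cF\to\cQ_\Omega$ commuting with the differentials. The induction is on the weight $3b-3+n\ge0$ of the generators $X=\cP((n,b))^{dual}$. The weights of the vertices of a graph in $\partial_\mu X$ add up to one less than the weight of $X$. So the map
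\[
c=\widetilde m\,\partial_\mu\in\Hom_{\bS_n}(X,\cQ_\Omega((n,b)))
\]
is already defined. It is a cycle of this complex, because $d_\cF\partial_\mu+\partial_\mu d_\cP=0$.

We need an even element with boundary $c$ which lifts $\wm|_X$. By (\ref{chain}), $\ev_1c$ is the boundary of $\wm|_X$. So the difference between $c$ and the boundary of $1\otimes\wm|_X$ is a cycle with values in $\ker\ev_1$. It is therefore the boundary of an even map $y$ with values in $\ker\ev_1$. Setting $\widetilde m|_X=1\otimes\wm|_X+y$ completes the induction.

By Proposition \ref{bar}, $\ev_0\widetilde m$ is an ordinary solution on $V'$. On graphs without legs, $\widetilde m$ is a chain map $\cF_0\to\Omega$. Hence for $\Gamma\in\cF_0$
\[
\wm(\Gamma)-\ev_0\widetilde m(\Gamma)=\int_0^1d_\Omega\widetilde m(\Gamma)=\int_0^1\widetilde m(d_\cF\Gamma),
\]
and the two partition functions differ by a coboundary. We arrive at the following statement.

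\begin{proposition}\label{local}
A solution with $D^2$ diagonalizable has the same characteristic class as some ordinary solution on $\ker D^2$.
\end{proposition}

\begin{theorem}\label{classes}
\begin{enumerate}
\item An even cohomology class of $\cF_0$ is the characteristic class of an ordinary finite-dimensional solution if and only if it is represented by the restriction of a cocycle of finite type.
\item Let $k$ be uncountable and let $\Gamma\in\cF_0$ be a cycle. Then $\Gamma$ pairs to zero with the characteristic classes of all ordinary finite-dimensional solutions if and only if its image in every ring $A_{p|q}$ is nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1) the condition is necessary by (\ref{easy}). Conversely, Theorem \ref{main} realizes a cocycle of finite type by a solution with $D^2$ diagonalizable, and Proposition \ref{local} applies.

For (2), a solution on $k^{p|q}$ defines a homomorphism $A_{p|q}\to k$, which kills the nilpotent elements. Conversely, suppose that $\Gamma$ is not nilpotent in $A_{p|q}$. The ring $A_{p|q}[\Gamma^{-1}]$ is nonzero and has at most countable dimension. Since $k$ is uncountable and algebraically closed, the residue field of any maximal ideal is $k$. This gives a cocycle $\varphi$ with $\varphi(\Gamma)\ne0$, which is of finite type by Theorem \ref{main}. By (1) its class comes from an ordinary solution.
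\end{proof}

\section{Three examples.}

In this section $l=0$.

\subsection{The bound $(2n-1)!!$ is sharp.}
For any $\cP$, let $\varphi$ vanish on all graphs with a vertex, and let $\delta=\frac12$. Then $r_{2n}(\varphi)$ is the rank of the matrix $(\delta^{c(M,M')})$, where $M,M'$ are perfect matchings and $c(M,M')$ is the number of circles in their union. One has $c(M,M')\le n$, with equality only for $M=M'$. So the determinant is a monic integer polynomial in $\delta$, and it does not vanish at $\frac12$.

Thus $r_{2n}(\varphi)=(2n-1)!!$ for all $n$. But $\varphi$ is not a partition function, since $\frac12$ is not a superdimension.

\subsection{The case $D^2\ne0$ cannot be omitted.}
Let $\cF$ be generated by the free $\bS_2$-module on two elements $x,y$ of type $(n,b)=(2,1)$, with $x$ even and $d_\cF x=y$. This is the Feynman transform of an operad with zero compositions. Regard $x$ and $y$ as endomorphisms of $v$. A solution is then given by an even operator $X$ commuting with $D^2$, and $y$ acts as $[D,X]$.

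For an even idempotent $E$ one has $E[D,E]^2=(EDE)^2-ED^2E$. The square of an odd operator has supertrace zero, so
\begin{equation}\label{chern}
\str(E[D,E]^2)=-\str(ED^2).
\end{equation}

Take $V=U\oplus U^{dual}$ with its natural symmetric form, where $U=k^{1|1}$. Let $D$ interchange the two basis vectors of $U$ and act dually on $U^{dual}$. Let $X$ be the projection onto the even line of $U$. This is a solution, and $\str(XD^2)=1$.

Suppose that an ordinary solution, with operator $X'$, has the same partition function. Choose a polynomial $h$ with $h(0)=0$ and $h(1)=1$ such that $h(X')$ is the spectral projection of $X'$ for the eigenvalue $1$. Then $h(X)=X$. By (\ref{chern}), the element
\[
\tr\bigl(h(x)(\partial h(x))^2\bigr)\in\cF_0
\]
has value $-1$ on the first solution and $0$ on the second. So this cocycle of finite type is not the partition function of any ordinary solution.

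\subsection{A class which is not characteristic.}
Let $\cF$ be generated by free $\bS_2$-modules on an even $x$ of type $(2,1)$ and an odd $y$ of type $(2,2)$, with $d_\cF x=0$ and $d_\cF y=x\circ x$. The space $\cF((0,2))$ is spanned by $\tr x$, so this is a nontrivial cycle.

In any solution $[D,X]=0$ and $X^2=[D,Y]$. Hence $\str X^j=\str[D,YX^{j-2}]=0$ for $j\ge2$. By the Vandermonde determinant, each generalized eigenspace of $X$ with nonzero eigenvalue has superdimension zero, so $\str X=0$. Thus the condition of Theorem \ref{classes} is a real restriction, even for a single value of $b$.

\section{Stable ribbon graphs.}

Let $\cP$ be the operad $\bS[t]$ of \cite[\S9]{B1}, twisted as in \cite[\S11.1]{B1} so that $l=0$. By \cite[Theorem 2]{B1}, the complex of stable ribbon graphs without legs is, up to shifts, the sum of the cellular cochain complexes of the spaces $\overline{\mathcal{M}}'_{\gamma,\nu}/\bS_\nu$. Here $\overline{\mathcal{M}}'_{\gamma,\nu}$ is Kontsevich's quotient of the Deligne--Mumford moduli space.

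A cocycle on this complex is therefore a family of cellular cycles, that is, a system of weights on oriented stable ribbon graphs. Together with a number $\delta$, the weights define the ranks $r_n$. Theorems \ref{main} and \ref{classes} give the converse to the construction of classes in \cite[\S11]{B1}.

\begin{corollary}
A class in $\prod_{\gamma,\nu}H_*(\overline{\mathcal{M}}'_{\gamma,\nu}/\bS_\nu)$ comes from an ordinary finite-dimensional solution of the master equation for $\bS[t]$ if and only if it is represented by a family of cellular cycles, even in the grading of $\cF_0$, such that $r_{2n}<(2n-1)!!$ for some $\delta$ and some $n$. Such a family and $\delta$ determine a reduced solution uniquely up to isomorphism.
\end{corollary}

Taking for $\cP$ the suitably twisted cyclic operad of associative algebras, one obtains in the same way a criterion for a class on the uncompactified moduli spaces to come from a finite-dimensional $\mathbb{Z}/2$-graded cyclic $A_\infty$-algebra by the construction of \cite{K}.

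\end{document}
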